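\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{A Short Proof of the Absence of Ground States\\
for Moving Charges in Non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hasler and Herbst proved that an electron or an ion coupled to the
quantized radiation field has no ground state in Fock space at a total
momentum where its energy has a nonzero gradient. We give an elementary
proof of this theorem, for all nonzero values of the coupling constant.
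The virial identity for a bounded operator which creates one soft photon
shows that the electric current has mean zero in every eigenvector.
The variational principle then gives the theorem.
\end{abstract}

\section{Introduction}

A charge in uniform motion carries a transverse field which decays too
slowly to be described by a vector in Fock space. This is one form of the
infrared problem; see \cite{S04} for the background. In non-relativistic
QED it leads to a question of spectral theory. Let $H(\xi)$ be the
Hamiltonian at total momentum $\xi$, with an ultraviolet cutoff but no
infrared cutoff. Is the bottom $E(\xi)$ of its spectrum an eigenvalue?

The rigorous study of this question began with Fr\"ohlich's work on the
Nelson model \cite{F73}. For an electron at small coupling, Chen and
Fr\"ohlich \cite{CF07} described the non-Fock representations which appear
when an infrared cutoff is removed. Ground states do exist, under suitable
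hypotheses, for neutral atoms \cite{AGG06,LMS07} and for an electron of
momentum zero \cite{HS20}. The negative result which concerns us is due to
Hasler and Herbst \cite{HH08}: for an electron or an ion, and for any
nonzero coupling, there is no ground state if $\nabla E(\xi)$ exists and
is not zero.

Their proof establishes a pull-through formula for the pointwise
annihilation operators. It then finds the weak limit of
$|k|(H(\xi-k)+|k|-E(\xi))^{-1}$ as $k\to0$ in a cone where this resolvent
exists, and concludes that a ground state would not be square integrable.
The same strategy was used by K\"onenberg and Matte \cite{KM14} for the
semi-relativistic model. Dam \cite{D18} and Dam and Hinrichs \cite{DH19}
developed it for the Nelson model, where they also removed the hypothesis
on $\nabla E$. For a pull-through argument in confined models, see
\cite{DG04}.

The proof given here needs neither the pull-through formula nor any
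resolvent, and it treats the electron and the ion together. We use a
bounded operator $T_s$ which projects onto the states with no photon in the
ball $|k|\le s$ and then creates one photon there. Its commutators with the
field operators can be read off, and they are bounded. Apart from one
explicit term, they take values in the states which do have a photon in the
ball, and such terms tend weakly to zero with $s$. In the limit, the
identity $(\psi,[H(\xi),T_s]\psi)=0$ says that an eigenvector $\psi$
carries no mean current. But the mean current of a ground state is the
total charge times $\nabla E(\xi)$.

Several of the ideas have earlier sources. Splitting off the soft photons
and projecting onto their vacuum are standard devices, see for instance
\cite{F73,FGS04}. Arai, Hirokawa and Hiroshima \cite{AHH99} used commutators
with annihilation operators to exclude eigenvectors of generalized
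spin-boson models, under conditions on correlation functions. Buchholz
\cite{B86} tested the field with functions scaled to large distances in his
derivation of the infraparticle property from Gauss' law. Our last step is
the usual Feynman--Hellmann argument, which is also used in \cite{HH08}.
Combining it with a gauge transformation replaces the separate virial lemma
needed there for the ion. What we have not found in the literature is the
use of $T_s$ in the virial identity. This choice makes any bound on the
photon number of $\psi$ unnecessary.

Section \ref{sec:fock} introduces the photon operators. The models and the
results are stated in Section \ref{sec:model}, and the proofs are in
Section \ref{sec:proof}. Besides textbook properties of Fock space, we quote
only the self-adjointness of $H(\xi)$, which is part of the definition of
the models.

\section{Fock Space and Soft Photons}
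\label{sec:fock}

Let $\FF$ be the symmetric Fock space over $\hh=L^2(\Z_2\times\R^3)$, with
vacuum $\Omega$. We regard $\hh$ as the one-photon subspace of $\FF$. Inner
products are linear in the second argument, so that
$[a(g),a^*(f)]=(g,f)$. We write $\phi(g)$ for the self-adjoint closure of
$a(g)+a^*(g)$. The field energy $H_f$ and the field momentum $P_f$ multiply
an $n$-photon wave function by $\sum_i\omega(k_i)$ and $\sum_ik_i$, where
$\omega(k)=|k|$. The index $l=1,2,3$ labels the components of a vector.

Let $\chi_s$ be the indicator function of the ball $|k|\le s$. The
decomposition $\hh=\chi_s\hh\oplus(1-\chi_s)\hh$ gives the usual
factorization $\FF=\FF_<\otimes\FF_>$ into the Fock spaces of soft and of
hard photons. If $X$ is one of the operators $H_f$, $P_{f,l}$, $\phi(g)$,
then $X$ is the closure of $X_<\otimes1+1\otimes X_>$, where $X_<$ and $X_>$
are the corresponding operators in the two factors. In particular,
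$\phi(g)_<=\phi(\chi_sg)$.

The projection $\Pi_s=\kb{\Omega}{\Omega}\otimes1$ multiplies an $n$-photon
wave function by $\prod_i(1-\chi_s(k_i))$. Dominated convergence therefore
gives
\begin{equation}\label{eq:pi}
\Pi_s\to1\quad\text{strongly as }s\to0 .
\end{equation}

\begin{lemma}\label{lem:T}
Let $f\in\chi_s\hh$ and $T=\kb{f}{\Omega}\otimes1$. Then $T$ and $T^*$ leave
$D(H_f)$, $D(P_{f,l})$, $D(P_f^2)$ and $D(\phi(g))$ invariant. On $D(X)$ we
have
\begin{align*}
[X,T]&=(1-\Pi_s)R, & \|R\|&\le s\|f\|,
&&\text{if } X=H_f \text{ or } P_{f,l},\\
[X,T]&=(g,f)\Pi_s+(1-\Pi_s)R, & \|R\|&\le3\|\chi_sg\|\,\|f\|,
&&\text{if } X=\phi(g),
\end{align*}
with a bounded operator $R$ depending on $X$.
\end{lemma}

\begin{proof}
The vectors $f$ and $\Omega$ belong to $D(X_<)$. On the algebraic tensor
product of $D(X_<)$ and $D(X_>)$ we thus have
\begin{equation}\label{eq:rank}
[X,T]=\big(\kb{X_<f}{\Omega}-\kb{f}{X_<\Omega}\big)\otimes1 .
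\end{equation}
This subspace is a core for $X$ and the right side is bounded. Hence $T$
preserves $D(X)$ and \eqref{eq:rank} holds there. Exchanging $f$ and
$\Omega$ gives the corresponding statement for $T^*$. In the three cases,
\eqref{eq:rank} reads
\begin{gather*}
[H_f,T]=\kb{\omega f}{\Omega}\otimes1,\qquad
[P_{f,l},T]=\kb{k_lf}{\Omega}\otimes1,\\
[\phi(g),T]=(g,f)\Pi_s+
\big(\kb{a^*(\chi_sg)f}{\Omega}-\kb{f}{\chi_sg}\big)\otimes1 .
\end{gather*}
The vectors $\omega f$, $k_lf$, $a^*(\chi_sg)f$ and $f$ are orthogonal to
$\Omega$, which accounts for the factor $1-\Pi_s$. The bounds follow from
$|k|\le s$ and $\|a^*(\chi_sg)f\|\le\sqrt2\,\|\chi_sg\|\,\|f\|$. Finally,
$[P_{f,l},T]$ has the same form as $T$, so it also preserves $D(P_{f,l})$.
Thus $T$ preserves $D(P_f^2)=\bigcap_lD(P_{f,l}^2)$, and likewise for $T^*$.
\end{proof}

\section{Electron and Ion: Models and Statement of Results}
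\label{sec:model}

We use the models and the normalizations of \cite{HH08}. Fix
$0<\Lambda<\infty$. Let $\varepsilon_{1,k}$ and $\varepsilon_{2,k}$ be
measurable polarization vectors which complete $\widehat k=k/|k|$ to an
orthonormal basis of $\R^3$. For $x\in\R^3$ put
\[
g(x)(\lambda,k)=\frac{\chi_\Lambda(k)}{(2\pi)^{3/2}\sqrt{2|k|}}\,
e^{-ik\cdot x}\,\varepsilon_{\lambda,k},
\qquad b(x)=-ik\wedge g(x).
\]
The vector potential and the magnetic field have the components
$A_l(x)=\phi(g_l(x))$ and $B_l(x)=\phi(b_l(x))$.

An \emph{electron} of total momentum $\xi\in\R^3$ has the state space
$\HH=\C^2\otimes\FF$ and the Hamiltonian
\[
H(\xi)=\{\sigma\cdot(\xi-P_f+eA(0))\}^2+H_f ,
\]
where $\sigma$ is the vector of Pauli matrices.

An \emph{ion} consists of $N$ electrons and a spinless nucleus with mass
$m_0>0$ and charge $Ze$. Let $x_1,\dots,x_N$ be the positions of the
electrons relative to the nucleus, let $p_j=-i\nabla_{x_j}$ for $j\ge1$, and
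put $x_0=0$. At total momentum $\xi$ the state space is
$\HH=\big(\bigwedge^NL^2(\R^3;\C^2)\big)\otimes\FF$, and
\begin{align*}
H(\xi)={}&\frac1{2m_0}\Big(\xi-P_f-\sum_{j=1}^Np_j-ZeA(0)\Big)^2\\
&+\frac12\sum_{j=1}^N\{\sigma_j\cdot(p_j+eA(x_j))\}^2+H_f+V .
\end{align*}
Here $V=\sum_{0\le i<j\le N}V_{ij}(x_i-x_j)$ is real and symmetric in the
electrons, and each $V_{ij}$ has relative bound zero with respect to the
Laplacian on $\R^3$.

Expanding the squares which contain Pauli matrices brings both Hamiltonians
into the form
\begin{equation}\label{eq:H}
H(\xi)=\sum_{j=0}^N\frac{v_j^2}{2m_j}+W,\qquad
W=H_f+V-\sum_{j=0}^N\frac{q_j}{2m_j}\,\sigma_j\cdot B(x_j),
\end{equation}
with
\[
v_j=p_j-q_jA(x_j),\qquad p_0=\xi-P_f-\sum_{j=1}^Np_j .
\]
For the ion, $q_0=Ze$ and $\sigma_0=0$, while $q_j=-e$ and $m_j=1$ for
$j\ge1$. For the electron, $N=0$, $q_0=-e$, $m_0=1/2$, $\sigma_0=\sigma$ and
$V=0$. The total charge and the total current are
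\[
Q=\sum_{j=0}^Nq_j,\qquad J=\sum_{j=0}^N\frac{q_j}{m_j}\,v_j .
\]

A single $v_j$ need not respect the Pauli principle. We therefore let
$v_{j,l}$ and $W$ act in the space $\KK\supset\HH$ obtained by dropping the
antisymmetry. They are symmetric on its dense subspace
\[
\DD=D(H_f)\cap D(P_f^2)\cap\bigcap_{j=1}^ND(p_j^2).
\]
It is known that, for all values of the parameters, $H(\xi)$ is self-adjoint
in $\HH$ on the domain $\DD\cap\HH$ and is bounded below
\cite{H02,LMS07,HS20}. We put $E(\xi)=\inf\operatorname{spec}H(\xi)$.
A ground state is an eigenvector with eigenvalue $E(\xi)$.

The following statement comprises both theorems of \cite{HH08} on the absence
of ground states.

\begin{theorem}[Hasler and Herbst]\label{thm:main}
Let $Q\ne0$, that is, let $e\ne0$ and, for the ion, $N\ne Z$. At a point
$\xi$ where $E$ is differentiable and $\nabla E(\xi)\ne0$, the operator
$H(\xi)$ has no ground state.
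\end{theorem}

We deduce it from a fact about all eigenvectors, which requires no
hypothesis on $E$ or on $Q$.

\begin{theorem}\label{thm:current}
For every $\xi\in\R^3$ and every eigenvector $\psi$ of $H(\xi)$, we have
$(\psi,J\psi)=0$.
\end{theorem}

\section{Electron and Ion: Proof of Results}
\label{sec:proof}

Fix $u\in\R^3$. For $0<s\le\Lambda$ let
\[
f_s=12\pi^2s^{-2}\,\chi_s\,u\cdot g(0),\qquad
T_s=\kb{f_s}{\Omega}\otimes1 .
\]
The operator $T_s$ acts on the photons only. By Lemma \ref{lem:T}, $T_s$ and
$T_s^*$ therefore preserve $\DD$ and $\DD\cap\HH$.

\begin{lemma}\label{lem:limit}
The commutators $[v_{j,l},T_s]$ and $[W,T_s]$ extend from $\DD$ to bounded
operators on $\KK$. In the weak operator topology,
\[
[v_{j,l},T_s]\to-q_ju_l,\qquad [W,T_s]\to0\qquad(s\to0).
\]
\end{lemma}

\begin{proof}
The operator $T_s$ commutes with $V$, with the spin matrices, and with
$p_1,\dots,p_N$. It remains to consider $H_f$, $P_{f,l}$, $A_l(x_j)$ and
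$B_l(x_j)$. We apply Lemma \ref{lem:T} to these, at each fixed position of
the particles. Since $\int_{|k|\le s}|k|^{-1}dk=2\pi s^2$, there is a
constant $c$, independent of $s$ and $x$, such that
\[
\|f_s\|\le c/s,\qquad\|\chi_sg_l(x)\|\le cs,\qquad\|\chi_sb_l(x)\|\le cs^2 .
\]
Hence all the operators $R$ of Lemma \ref{lem:T} are bounded uniformly in
$s$ and $x$. For $\eta,\varphi\in\KK$, it follows from \eqref{eq:pi} that
\[
|(\eta,(1-\Pi_s)R\varphi)|\le\|(1-\Pi_s)\eta\|\,\|R\|\,\|\varphi\|\to0 .
\]
Only the multiples of $\Pi_s$ are left. For $B_l(x)$ the coefficient is
$(b_l(x),f_s)$, whose modulus is at most $c^2s$. For $A_l(x)$, summing over
the polarizations and replacing $k$ by $sk$ gives the coefficient
\[
(g_l(x),f_s)=\frac3{4\pi}\int_{|k|\le1}e^{isk\cdot x}
\big(u_l-(u\cdot\widehat k)\,\widehat k_l\big)\frac{dk}{|k|} .
\]
This is bounded uniformly in $s$ and $x$. It tends to $u_l$ for each $x$,
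because the spherical average of $u_l-(u\cdot\widehat k)\widehat k_l$ is
$2u_l/3$. By dominated convergence and \eqref{eq:pi}, we conclude that
$(g_l(x_j),f_s)\Pi_s\to u_l$ strongly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:current}]
Let $v$ be one of the $v_{j,l}$, and let $C$ be the bounded operator
$[v,T_s]$. On $\DD$ we have $vT_s=T_sv+C$ and, since $v$ is symmetric,
$vT_s^*=T_s^*v-C^*$. Therefore
\[
(v\psi,vT_s\psi)-(vT_s^*\psi,v\psi)=(v\psi,C\psi)+(\psi,Cv\psi).
\]
Using first the eigenvalue equation and then \eqref{eq:H}, we obtain
\begin{align*}
0&=(\psi,H(\xi)T_s\psi)-(T_s^*\psi,H(\xi)\psi)\\
&=\sum_{j,l}\frac1{2m_j}\Big\{(v_{j,l}\psi,[v_{j,l},T_s]\psi)
+(\psi,[v_{j,l},T_s]v_{j,l}\psi)\Big\}+(\psi,[W,T_s]\psi).
\end{align*}
The vectors $\psi$ and $v_{j,l}\psi$ do not depend on $s$. By Lemma
\ref{lem:limit}, the right side thus tends to $-u\cdot(\psi,J\psi)$ as
$s\to0$. Since $u$ was arbitrary, $(\psi,J\psi)=0$.
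\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $\psi$ is a normalized ground state of $H(\xi)$. For $y\in\R^3$
let
\[
U=\exp\Big(i\sum_{j=1}^Nq_j\,y\cdot x_j\Big),
\]
so that $U=1$ for the electron. This unitary operator preserves $\DD$, and
it preserves $\HH$ because $q_1=\dots=q_N$. Replacing $\xi$ by $\xi+Qy$ and
conjugating with $U$ leaves $W$ unchanged. It turns $v_j$ into $v_j+q_jy$
for $j\ge1$, and also for $j=0$, since $Q-\sum_{j\ge1}q_j=q_0$. Hence
\[
U^*H(\xi+Qy)U=H(\xi)+y\cdot J+\kappa|y|^2,\qquad
\kappa=\sum_{j=0}^N\frac{q_j^2}{2m_j}.
\]
We take $U\psi$ as a trial state for $H(\xi+Qy)$. By Theorem
\ref{thm:current} the term linear in $y$ drops out, and
\[
E(\xi+Qy)\le E(\xi)+\kappa|y|^2\qquad\text{for all }y\in\R^3 .
\]
Put $y=tQ\nabla E(\xi)$, subtract $E(\xi)$, divide by $t>0$ and let $t\to0$.
This gives $Q^2|\nabla E(\xi)|^2\le0$, contrary to the hypotheses.
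\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG06}
L. Amour, B. Gr\'ebert, J.-C. Guillot,
\emph{The dressed mobile atoms and ions},
J. Math. Pures Appl. 86 (2006), 177--200.

\bibitem{AHH99}
A. Arai, M. Hirokawa, F. Hiroshima,
\emph{On the absence of eigenvectors of Hamiltonians in a class of massless
quantum field models without infrared cutoff},
J. Funct. Anal. 168 (1999), 470--497.

\bibitem{B86}
D. Buchholz,
\emph{Gauss' law and the infraparticle problem},
Phys. Lett. B 174 (1986), 331--334.

\bibitem{CF07}
T. Chen, J. Fr\"ohlich,
\emph{Coherent infrared representations in non-relativistic QED},
Proc. Sympos. Pure Math. 76, Part 1, Amer. Math. Soc., 2007, 25--45.

\bibitem{D18}
T. N. Dam,
\emph{Non-existence of ground states in the translation invariant Nelson
model}, arXiv:1808.00088.

\bibitem{DH19}
T. N. Dam, B. Hinrichs,
\emph{Absence of ground states in the renormalized massless
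translation-invariant Nelson model}, arXiv:1909.07661.

\bibitem{DG04}
J. Derezi\'nski, C. G\'erard,
\emph{Scattering theory of infrared divergent Pauli--Fierz Hamiltonians},
Ann. Henri Poincar\'e 5 (2004), 523--577.

\bibitem{F73}
J. Fr\"ohlich,
\emph{On the infrared problem in a model of scalar electrons and massless,
scalar bosons},
Ann. Inst. H. Poincar\'e A 19 (1973), 1--103.

\bibitem{FGS04}
J. Fr\"ohlich, M. Griesemer, B. Schlein,
\emph{Asymptotic completeness for Compton scattering},
Comm. Math. Phys. 252 (2004), 415--476.

\bibitem{HH08}
D. Hasler, I. Herbst,
\emph{Absence of ground states for a class of translation invariant models
of non-relativistic QED},
Comm. Math. Phys. 279 (2008), 769--787; arXiv:math-ph/0702096.

\bibitem{HS20}
D. Hasler, O. Siebert,
\emph{Ground states for translationally invariant Pauli--Fierz models at
zero momentum}, arXiv:2007.01250.

\bibitem{H02}
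F. Hiroshima,
\emph{Self-adjointness of the Pauli--Fierz Hamiltonian for arbitrary values
of coupling constants},
Ann. Henri Poincar\'e 3 (2002), 171--201.

\bibitem{KM14}
M. K\"onenberg, O. Matte,
\emph{The mass shell in the semi-relativistic Pauli--Fierz model},
Ann. Henri Poincar\'e 15 (2014), 863--915.

\bibitem{LMS07}
M. Loss, T. Miyao, H. Spohn,
\emph{Lowest energy states in nonrelativistic QED: atoms and ions in motion},
J. Funct. Anal. 243 (2007), 353--393; arXiv:math-ph/0605005.

\bibitem{S04}
H. Spohn,
\emph{Dynamics of Charged Particles and Their Radiation Field},
Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
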